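\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ts}{\theta^{\ast}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Asymptotically Efficient Distributed Estimation Under Minimal Sensing and Communication Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies sequential parameter estimation by networked agents, each of which knows only its own observation model. Kar and Moura showed that every agent can attain the inverse of the centralized Fisher information when the models are exponential families on $\R^M$ with linearly growing means and the graphs are i.i.d.\ and connected on average. We construct a consensus + innovations estimator that does so for every continuous, globally identifiable model, at every interior point where the model is differentiable in quadratic mean with nonsingular information. It also obeys the centralized law of the iterated logarithm. The network only has to be jointly connected over the slots $[(1-\eps)t,t)$, for each $\eps>0$ and all large $t$. For undirected graph sequences, deterministic or stationary ergodic, this condition is necessary for any scheme to be efficient. Finally, we determine how much communication efficiency requires: $\omega(t)\log t$ bits up to time $t$ suffice for every $\omega(t)\to\infty$, whereas $O(\log t)$ messages do not suffice, whatever their size.
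\end{abstract}

\begin{IEEEkeywords}
Distributed estimation, asymptotic efficiency, differentiability in quadratic mean, time-varying networks, communication complexity.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation}
Consider $N$ agents that observe independent data streams governed by one parameter $\ts\in\R^M$. No single stream need identify $\ts$. An agent knows only its own model, and it exchanges at most one round of messages with its neighbors per observation. We ask when every agent can estimate $\ts$ as accurately, to first order, as a center that has all the data and all the models.

Kar and Moura~\cite{KM} proved that this is possible under four hypotheses: the models are globally observable exponential families; the natural parameter ranges over all of $\R^M$; the mean maps grow at most linearly; and the graphs are undirected, i.i.d.\ and connected on average. Their estimates have error $o(t^{-\tau})$ almost surely (a.s.) for every $\tau<1/2$, and are asymptotically efficient. The growth condition excludes the Poisson family. The condition on the parameter set excludes the full gamma and beta families, and constrained parameter sets are posed as an open problem in~\cite{KM}. This paper proves the following.

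\noindent{\bf Efficiency for all regular models}: Exponential structure, convexity and growth conditions can all be dropped. Global observability and continuity give strong consistency on any $\sigma$-compact parameter set. Differentiability in quadratic mean at the single point $\ts$, with nonsingular information, then gives efficiency and the exact a.s.\ rate (Theorem~\ref{th:main}). As in~\cite{KM}, the agents are anonymous, do not know $N$, and store and transmit $O(M^2)$ numbers.

\noindent{\bf The exact connectivity condition}: The graphs may be dependent and nonstationary, and may be empty for long periods. It suffices that they connect the agents within every time window $[(1-\eps)t,t)$ with $t$ large. For a given sequence of undirected graphs, no scheme is efficient otherwise (Corollary~\ref{cor:iff}).

\noindent{\bf The exact communication threshold}: Agents with labels can be efficient, also on directed graphs, with a total number of bits that exceeds $\log t$ by an arbitrarily slowly growing factor (Theorem~\ref{th:bits}). The factor cannot be bounded (Theorem~\ref{th:conv}).

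The estimator differs from that of~\cite{KM}, but keeps their plan of letting an auxiliary procedure tune an efficient one. Our auxiliary procedure finds a shrinking ball around $\ts$ by one-bit vetoes. From this ball each agent builds a bounded function that plays the role of a sufficient statistic. The agents then run consensus on the resulting innovations. The ball may shrink arbitrarily slowly, because the estimate supplies its own linearization point.

Several ingredients are borrowed. Improving a preliminary estimate by a likelihood step, with difference quotients in place of derivatives, goes back to Le Cam~\cite{LY}; see~\cite{Fabian} for recursive estimation. Running consensus on an information matrix and an information vector is due, for linear models, to Xiao, Boyd and Lall~\cite{XBL}; see also~\cite{BMM}. Our analysis uses the finite total movement of bidirectional averaging, a phenomenon studied by Chazelle~\cite{Chazelle}. The lower bounds start from the argument behind the almost-everywhere convolution theorem~\cite[Ch.~8]{vdV}.

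\noindent{\bf A closer look at existing approaches}: Efficient consensus + innovations estimators for linear models are given in~\cite{KMP}. Sahu, Kar, Moura and Poor~\cite{SKMP} treat nonlinear regression on closed convex sets under Lipschitz and monotonicity conditions; their estimator is asymptotically normal but does not attain the centralized covariance. Wu and Uribe~\cite{WU} prove Bernstein--von Mises theorems for agents that exchange entire belief distributions. Growing intercommunication intervals are considered in~\cite{MRBS} for linear state estimation.

On the communication side, Sahu, Jakoveti\'c and Kar~\cite{SJK} obtain a network-independent covariance in linear models with order $t^{3/4+\eps}$ transmissions. Li, Liang, Chang and Zhang~\cite{LLCZ} obtain the optimal covariance for local stochastic gradient descent, with a server and strongly convex losses; their conditions require more than order $\sqrt t$ rounds. Fellouris~\cite{Fel} attains efficiency with rare one-bit messages to a fusion center, for a scalar parameter entering a drift linearly and with thresholds tuned to the horizon. Liu, Ke, Shao and Zhao~\cite{LKSZ} attain the unquantized Cram\'er--Rao bound for one autoregressive system with one bit per sample. We know of no earlier result that covers all regular models in the information setting of~\cite{KM}, or that gives matching necessary and sufficient conditions there.

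Section~\ref{sec:model} describes the model. Section~\ref{sec:est} gives the estimator and the main results. Section~\ref{sec:gen} analyzes a generic estimator, from which Section~\ref{sec:proofs} derives the achievability results before turning to the converse. Sections~\ref{sec:disc} and~\ref{sec:concl} discuss variants and limitations. The lemmas are proved in the appendices.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\BB_r(c)$ for a closed ball, $\mathbf e_a$ for a coordinate vector, $G^\dagger$ for the pseudoinverse, and $[z]_K=\max(-K,\min(z,K))$. For random sequences, $O(\cdot)$ and $o(\cdot)$ hold a.s., with constants that may depend on the sample path, while $O_P$ and $o_P$ refer to probability. The constants $C,C_0,C_1,C_2$ are deterministic and do not depend on $t$ or $\eps$.

Time is slotted, $t=0,1,\dots$. For $\eps\in(0,1)$, the \emph{window} $\W_t(\eps)$ is the set of integers $s$ with $(1-\eps)t\le s<t$. For a family $f=(f_1,\dots,f_N)$ of vector or matrix sequences, put
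\[
|f|_t=\max_l\max_{1\le s\le t}(t/s)^{1/4}\|f_l(s)\|,\qquad
\osc_\eps(f;t)=\max_l\max_{(1-\eps)t\le s\le t}\|f_l(t)-f_l(s)\|.
\]
Then $\osc_\eps(f;t)\le2|f|_t$, and $(t/s)^{1/4}|f|_s\le|f|_t$ for $s\le t$.

\noindent{\bf Graphs}: There are $N\ge2$ agents, and $E_t$ is the set of links that are up in slot $t$. A message sent in slot $t$ is available at time $t+1$. For directed graphs, ``connected'' means strongly connected. For undirected graphs, $\Omega_n(t)$ is the neighborhood of agent $n$ and $d_n(t)$ its degree. The \emph{mean graph} of a stationary sequence consists of the links that are up with positive probability.

\section{Multi-Agent Sensing Model}\label{sec:model}

\subsection{Sensing Model}
The parameter set is $\Theta=\bigcup_{i\ge1}\Theta_i\subset\R^M$, where $\Theta_1\subset\Theta_2\subset\cdots$ are nonempty compact sets known to all agents. Every nonempty open, closed or countable set has this form.

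\begin{assumption}\label{as:sens}
Agent $n$ knows a family $\{\mu_n^\theta\}_{\theta\in\Theta}$ of probability measures on $\R^{M_n}$, with densities $p_n^\theta$ relative to a $\sigma$-finite measure $\nu_n$. In slot $t$ it observes $y_n(t)$. For some filtration $\{\F_t\}$, the vector $(y_1(t),\dots,y_N(t))$ is $\F_{t+1}$-measurable, is independent of $\F_t$, and has law $\mu_1^{\ts}\otimes\cdots\otimes\mu_N^{\ts}$. The link set $E_t$ is $\F_{t+1}$-measurable.
\end{assumption}

\begin{assumption}\label{as:obs}
The map $\theta\mapsto(\mu_1^\theta,\dots,\mu_N^\theta)$ is injective and is continuous in total variation.
\end{assumption}

Injectivity is the global observability of~\cite{KM}, and is necessary for consistency.

\begin{definition}
An interior point $\theta$ of $\Theta$ is \emph{regular} if there are functions $\dot\ell_n:\R^{M_n}\to\R^M$, the scores at $\theta$, such that
\begin{equation}\label{dqm}
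\Big\|\sqrt{p_n^{\theta+v}}-\sqrt{p_n^\theta}-\tfrac12v^\top\dot\ell_n\sqrt{p_n^\theta}\Big\|_{L^2(\nu_n)}=o(\|v\|)\quad\text{as }v\to0,
\end{equation}
and $I(\theta)=\sum_nI_n(\theta)$ is nonsingular, where $I_n(\theta)=\int\dot\ell_n\dot\ell_n^\top d\mu_n^\theta$. An estimate $x(t)$ is \emph{efficient} at $\theta$ if $\sqrt t\,(x(t)-\theta)\Rightarrow\mathcal N(0,I^{-1}(\theta))$ under $\PP_\theta$.
\end{definition}

\subsection{Some Preliminaries}\label{sec:prel}
Let $S_n(t)=\sum_{s<t}\dot\ell_n(y_n(s))$ and $\Delta_t=t^{-1/2}\sum_nS_n(t)$. At a regular point $\theta$ the scores are centered and square integrable. Moreover, the log-likelihood ratio of $\theta+v/\sqrt t$ to $\theta$, based on the first $t$ slots, equals
\begin{equation}\label{lan}
v^\top\Delta_t-\tfrac12v^\top I(\theta)v+o_P(1)
\end{equation}
under $\PP_\theta$~\cite[Theorem 7.2]{vdV}.

Condition~\eqref{dqm} implies continuity in total variation at $\theta$. It holds for exponential families in the interior of the natural parameter set~\cite[Example 7.7]{vdV}. For these families, $v^\top I(\theta)v=0$ forces the joint law to be constant in the direction $v$ near $\theta$. Hence, under the hypotheses of~\cite{KM}, Assumption~\ref{as:obs} holds and every point is regular. Other examples of~\eqref{dqm} are Cauchy and Laplace location models, and Gaussian regressions whose mean functions are differentiable at $\theta$.

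We use two classical limit tools. Let $Z$ be a real martingale with $Z(0)=0$, with increments bounded by $b$ up to time $T$, and with predictable variation $\langle Z\rangle$. Freedman's inequality~\cite{Freedman} states that
\begin{equation}\label{freed}
\PP\Big(\max_{t\le T}|Z(t)|\ge a,\ \langle Z\rangle_T\le v\Big)\le2\exp\Big(-\frac{a^2}{2v+2ab}\Big).
\end{equation}
Next, let $Z$ be a centered random walk with step variance $\sigma^2$. Strassen's theorem~\cite{Strassen} states that the interpolated paths $u\mapsto Z(ut)/\sqrt{2t\log\log t}$ are a.s.\ relatively compact in $C[0,1]$, with limit set $\{f:f(0)=0,\ \int_0^1f'^2\le\sigma^2\}$. It contains the ordinary law of the iterated logarithm (LIL).

\section{Asymptotically Efficient Distributed Estimator}\label{sec:est}

\subsection{Algorithms and Assumptions}
Let $\mathcal C_t(\eps)$ be the event that the union of the $E_s$ over $s\in\W_t(\eps)$ is connected.

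\begin{assumption}\label{as:net}
Almost surely, for every $\eps\in(0,1)$, the event $\mathcal C_t(\eps)$ holds for all large $t$.
\end{assumption}

By the ergodic theorem, this holds for every stationary ergodic sequence whose mean graph is connected, and in particular for the networks of~\cite{KM}.

Windows can be subdivided. Given $m$, choose $\delta>0$ with $(1-\delta)^m\ge1-\eps$, and put $t_0=t$ and $t_{i+1}=\lceil(1-\delta)t_i\rceil$. Then
\begin{equation}\label{split}
\W_{t_{m-1}}(\delta),\dots,\W_{t_0}(\delta)\ \text{ are consecutive subintervals of }\W_t(\eps).
\end{equation}
Take $m=N-1$. Under Assumption~\ref{as:net} and for large $t$, an item that some agent holds at the start of $\W_t(\eps)$, and that is relayed over every available link, reaches all agents by time $t$. Indeed, each subinterval informs at least one new agent until all are informed.

Each agent runs three procedures at the same time.

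\noindent\textbf{Auxiliary Set Generation}: Enumerate the lower orthants of $\R^{M_n}$ with rational corners as $A_{n,1},A_{n,2},\dots$. An \emph{$(i,j)$-cell} is a nonempty intersection of $\Theta_i$ with a closed dyadic cube of side $2^{-j}$. \emph{Sweep} $j$ is the finite list of \emph{tests} $(i,F,m)$, in lexicographic order, where $i\le j$, $F$ is an $(i,j)$-cell, and $m\le j$. Concatenate sweeps $1,2,\dots$, and perform the $k$-th test of the resulting list in the slots $[2^k,2^{k+1})$. This schedule depends only on the clock.

In the first half of these slots, agent $n$ computes the frequency $\hat p$ of the event $y_n(t)\in A_{n,m}$. It raises a flag if
\[
\min_{\theta\in F}|\hat p-\mu_n^\theta(A_{n,m})|>1/k.
\]
In the second half, raised flags are relayed over every available link (once per link is enough), and an agent that receives a flag raises its own. Flags are lowered before the next test.

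An agent \emph{rejects} an $(i,j)$-cell if its flag is up at the end of one of the $j$ tests of that cell. At the end of sweep $j$, it takes the least $i$ for which some $(i,j)$-cell was not rejected. Its new \emph{box} is the smallest axis-parallel box containing the unrejected $(i,j)$-cells. If all cells were rejected, it keeps its old box; the initial box is $\{0\}$. The box can be accumulated during the sweep, so individual outcomes need not be stored.

Let $c_n(t)$ be the center of the current box, and put
\[
\lambda_t=1/\log(t+2),\qquad r_n(t)=\operatorname{diam}(\text{box})+\lambda_t,\qquad B_n(t)=\BB_{r_n(t)}(c_n(t)).
\]
For each $t$, the ball $B_n(t)$ is $\F_t$-measurable and takes finitely many values. Agent $n$ is \emph{active} at time $t$ if $B_n(t)\subset\Theta$.

\noindent\textbf{Adaptive Statistic Refinement}: Write $c=c_n(t)$ and $r=r_n(t)$. An active agent defines $g_{n,t}:\R^{M_n}\to\R^M$ by its coordinates
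\begin{equation}\label{gdef}
g_{n,t}^a(y)=\left[\frac2r\left(\sqrt{\frac{p_n^{c+r\mathbf e_a}(y)}{p_n^c(y)}}-1\right)\right]_{r^{-1/2}},
\end{equation}
with value $0$ where $p_n^c(y)=0$. It also puts
\[
h_{n,t}(\theta)=\int g_{n,t}\,d\mu_n^\theta,\qquad J_n(t)=\int g_{n,t}g_{n,t}^\top\,d\mu_n^c .
\]
An inactive agent sets $g_{n,t}$, $h_{n,t}$ and $J_n(t)$ to zero.

\noindent\textbf{Optimal Estimate Generation}: Agent $n$ keeps a matrix $G_n(t)$ and a vector $u_n(t)$, both initially zero. With $\Pi$ denoting Euclidean projection, its estimate and its innovation are
\begin{align}
x_n(t)&=\Pi_{B_n(t)}\big(G_n(t)^\dagger u_n(t)\big)\ \text{ if active},\qquad x_n(t)=c_n(t)\ \text{ otherwise},\label{out}\\
\iota_n(t)&=J_n(t)x_n(t)+g_{n,t}(y_n(t))-h_{n,t}(x_n(t)).\notag
\end{align}
On undirected graphs, with the Metropolis weights $w_{nl}(t)=1/(1+\max(d_n(t),d_l(t)))$, it updates
\begin{equation}\label{ci}
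\begin{aligned}
G_n(t+1)&=G_n(t)-\sum_{l\in\Omega_n(t)}w_{nl}(t)\big(G_n(t)-G_l(t)\big)+J_n(t),\\
u_n(t+1)&=u_n(t)-\sum_{l\in\Omega_n(t)}w_{nl}(t)\big(u_n(t)-u_l(t)\big)+\iota_n(t).
\end{aligned}
\end{equation}
We denote the local cumulative sums by
\[
\Gamma_l(t)=\sum_{s<t}J_l(s),\qquad\Upsilon_l(t)=\sum_{s<t}\iota_l(s).
\]

\noindent\textbf{Finite-Bit Version}: Now allow directed graphs. Suppose that the agents have distinct labels and know which of their links are up. Given a positive function $\omega(t)\to\infty$, choose nondecreasing integers $1\le\kappa_k\le k+1$ with $\kappa_k\to\infty$ and $\kappa_k^2=o(\inf_{t\ge2^k}\omega(t))$. The \emph{report times} in $[2^k,2^{k+1})$ are $2^k+\lfloor a2^k/\kappa_k\rfloor$ for $0\le a<\kappa_k$. The ratio of consecutive report times is at most $2$ and tends to $1$.

Let $Q_\delta$ round each entry to a nearest multiple of $\delta$. At a report time $\tau\in[2^k,2^{k+1})$, agent $l$ computes
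\begin{equation}\label{rec}
\hat x_l=\hat x_l^{\rm old}+Q_{1/\sqrt\tau}\big(x_l(\tau)-\hat x_l^{\rm old}\big),\qquad
\hat\Gamma_l=Q_{\tau/\kappa_k}\big(\Gamma_l(\tau)\big),\qquad
\hat b_l=Q_{\sqrt\tau/\kappa_k}\big(\Upsilon_l(\tau)-\Gamma_l(\tau)\hat x_l\big),
\end{equation}
where $\hat x_l^{\rm old}$ is the previous value of $\hat x_l$, initially $0$. Its \emph{record} consists of its label and the $M^2+2M$ integer multipliers produced by the three roundings. An integer $m$ is written in a self-delimiting code of length $O(\log(2+|m|))$.

Each agent forwards every record it holds once over each outgoing link, in order and at the first opportunity. A receiver recovers the report time of a record by counting the records of that origin on that link. In place of~\eqref{ci}, agent $n$ uses
\begin{equation}\label{fb}
G_n(t)=\sum_l\hat\Gamma_l,\qquad u_n(t)=\sum_l\big(\hat b_l+\hat\Gamma_l\hat x_l\big).
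\end{equation}
Here the $l$-th terms come from the latest record of agent $l$, made before time $t$, that agent $n$ holds. They are zero if there is no such record.

\subsection{Main Results}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:sens}, \ref{as:obs} and~\ref{as:net} hold with undirected graphs, and let $x_n(t)$ be given by~\eqref{out} and~\eqref{ci}. Then the following hold for every agent $n$.
\begin{enumerate}
\item For every $\ts\in\Theta$, $x_n(t)\to\ts$ a.s. If $\ts$ is isolated in $\Theta$, then a.s.\ $x_n(t)=\ts$ for all large $t$.
\item If $\ts$ is regular, then
\begin{equation}\label{exp}
t\,(x_n(t)-\ts)=I^{-1}(\ts)\sum_lS_l(t)+\rho_n(t),
\end{equation}
where $\rho_n(t)=o_P(\sqrt t)$ and $\rho_n(t)=o(\sqrt{t\log\log t})$ a.s. In particular, $x_n(t)$ is efficient at $\ts$, and
\[
\limsup_{t\to\infty}\sqrt{\frac{t}{2\log\log t}}\;\|x_n(t)-\ts\|=\|I^{-1}(\ts)\|^{1/2}\quad\text{a.s.}
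\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:bits}
Let Assumptions~\ref{as:sens}, \ref{as:obs} and~\ref{as:net} hold, with directed or undirected graphs, and let $\omega(t)\to\infty$. The finite-bit version satisfies both conclusions of Theorem~\ref{th:main}. If $\ts$ is regular, the total number of bits sent in the network before time $t$ is $o(\omega(t)\log t)$ a.s.
\end{theorem}

The converse allows the agents much more. In a \emph{scheme}, a seed $\xi$ contains the whole graph sequence and any random numbers used. It is independent of the observations, and its law does not depend on $\theta$. Every agent knows $\xi$ and all $N$ models. Its estimates and messages are measurable functions of $\xi$, its own observations so far, and the messages it has received. Messages may have any size. The decision to send may depend on the data, so silence may carry information.

\begin{theorem}\label{th:conv}
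Let Assumptions~\ref{as:sens} and~\ref{as:obs} hold, and let $U\subset\Theta$ be a nonempty open set of regular points. Suppose that a scheme is efficient at every agent and every $\theta\in U$.
\begin{enumerate}
\item Let $T(t)$ be the number of slots before $t$ in which some message is sent. For every probability density $\pi$ on $U$ and every $K>0$,
\[
\int_U\PP_\theta\big(T(t)\le K\log t\big)\,\pi(\theta)\,d\theta\to0.
\]
In particular, $T(t)=O_P(\log t)$ can hold only for a Lebesgue-null set of $\theta\in U$.
\item If the graphs are undirected, then $\PP(\mathcal C_t(\eps))\to1$ for every $\eps$. The same holds for directed graphs, provided each $I_l$ is nonzero on a subset of $U$ of positive measure.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $\Theta$ be open with all points regular, and let Assumptions~\ref{as:sens} and~\ref{as:obs} hold. Let the graph sequence be undirected, and either deterministic or stationary ergodic, independent of the observations and with a law not depending on $\theta$. The following are equivalent:
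\begin{enumerate}
\item some scheme is efficient at every agent and every $\theta$;
\item Assumption~\ref{as:net} holds;
\item the estimator~\eqref{out}, \eqref{ci} is efficient at every agent and every $\theta$.
\end{enumerate}
\end{corollary}

For example, let the graph be connected in slots $t_1<t_2<\cdots$ and empty otherwise. Then efficient estimation is possible if and only if $t_{k+1}/t_k\to1$.

\section{A Generic Efficient Distributed Estimator}\label{sec:gen}
This section isolates what is needed from the communication step. Assumptions~\ref{as:sens}, \ref{as:obs} and~\ref{as:net} are in force. The three lemmas do not involve $G_n$, $u_n$ or $x_n$, and are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lm:loc}
Almost surely, the box of each agent contains $\ts$ for all large $t$, and its diameter tends to zero. Hence $r_n(t)\to0$ and $\BB_{\lambda_t}(\ts)\subset B_n(t)$ for all large $t$. If $\ts$ is isolated in $\Theta$, the box is eventually $\{\ts\}$.
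\end{lemma}

For the rest of the section $\ts$ is regular, so all agents are eventually active. We write $I_n=I_n(\ts)$ and $I=I(\ts)$.

\begin{lemma}\label{lm:score}
Almost surely, $\int\|g_{n,t}-\dot\ell_n\|^2d\mu_n^{\ts}\to0$ and $J_n(t)\to I_n$. Moreover, there is a sequence $\delta_t\to0$ such that, for large $t$ and all $\theta\in B_n(t)$,
\[
\|h_{n,t}(\theta)-h_{n,t}(\ts)-J_n(t)(\theta-\ts)\|\le\delta_t\|\theta-\ts\|.
\]
\end{lemma}

Define the martingales $Y_l(t)=\sum_{s<t}\big(g_{l,s}(y_l(s))-h_{l,s}(\ts)\big)$.

\begin{lemma}\label{lm:mart}
\begin{enumerate}
\item $\max_{s\le t}\|Y_l(s)-S_l(s)\|$ is $o_P(\sqrt t)$, and is $o(\sqrt{t\log\log t})$ a.s.
\item $|Y|_t$ is $O_P(\sqrt t)$, and is $O(\sqrt{t\log\log t})$ a.s. Moreover, $\sum_{k\le K}2^{-k/2}|Y|_{2^k}=O(K)$ a.s.
\item $\EE\,\osc_\eps(S;t)^2\le C\eps t$, and $\limsup_t\osc_\eps(S;t)/\sqrt{t\log\log t}\le C\sqrt\eps$ a.s.
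\end{enumerate}
\end{lemma}

Put $\eta_l(t)=t(x_l(t)-\ts)$ and $R_l(t)=\Upsilon_l(t)-\Gamma_l(t)\ts$.

\begin{theorem}\label{th:gen}
Let $x_n(t)$ be obtained by~\eqref{out} from any processes $G_n(t)$ and $u_n(t)$. Suppose that a.s., for every $n$ and $\eps$, we have $G_n(t)/t\to I$ and
\begin{equation}\label{track}
\Big\|u_n(t)-G_n(t)\ts-\sum_lR_l(t)\Big\|\le C_0\osc_\eps(R;t)+o\big(|R|_t+|\eta|_t+\sqrt t\big).
\end{equation}
Then the second conclusion of Theorem~\ref{th:main} holds, and
\begin{equation}\label{apriori}
|\eta|_t+|R|_t=O\big(|Y|_t+\sqrt t\big).
\end{equation}
\end{theorem}

\begin{proof}
We argue on a fixed sample path until the last step.

\emph{Step 1: the linearization error.} The increment of $R_l-Y_l$ in slot $s$ is
\[
J_l(s)(x_l(s)-\ts)-h_{l,s}(x_l(s))+h_{l,s}(\ts).
\]
Fix $\delta>0$. By Lemma~\ref{lm:score}, for all large $s$ and all $t\ge s$, this increment has norm at most
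\[
\delta\|x_l(s)-\ts\|\le\delta s^{-3/4}t^{-1/4}|\eta|_t.
\]
Summing gives $\|R_l(s)-Y_l(s)\|\le c_\delta+4\delta(s/t)^{1/4}|\eta|_t$ for all $s\le t$, where $c_\delta<\infty$ accounts for the initial slots. Thus $|R-Y|_t\le c_\delta t^{1/4}+4\delta|\eta|_t$. Since $\delta$ is arbitrary,
\begin{equation}\label{bias}
|R-Y|_t=o\big(|\eta|_t+\sqrt t\big).
\end{equation}

\emph{Step 2: closing the loop.} Let $z_n(t)=G_n(t)^\dagger u_n(t)$. For large $t$ the matrix $G_n(t)$ is invertible, and
\[
t(z_n(t)-\ts)=(G_n(t)/t)^{-1}\big(u_n(t)-G_n(t)\ts\big).
\]
By~\eqref{track} and~\eqref{bias},
\begin{equation}\label{zexp}
\Big\|t(z_n(t)-\ts)-I^{-1}\sum_lY_l(t)\Big\|\le C_1\osc_\eps(Y;t)+o\big(|Y|_t+|\eta|_t+\sqrt t\big).
\end{equation}
Eventually $\ts\in B_n(t)$, so the projection does not increase the distance to $\ts$. Taking $\eps=1/2$ in~\eqref{zexp}, we find $s_0$ such that
\[
\|\eta_n(s)\|\le C_2|Y|_s+\tfrac12|\eta|_s+\sqrt s\qquad\text{for all }s\ge s_0\text{ and all }n.
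\]
Multiply by $(t/s)^{1/4}$ and maximize over $n$ and $s_0\le s\le t$. The times $s<s_0$ contribute only $O(t^{1/4})$ to $|\eta|_t$. Hence, for large $t$,
\[
|\eta|_t\le C_2|Y|_t+\tfrac12|\eta|_t+\sqrt t.
\]
As $|\eta|_t$ is finite, this and~\eqref{bias} prove~\eqref{apriori}.

\emph{Step 3: the expansion.} By~\eqref{zexp}, \eqref{apriori} and Lemma~\ref{lm:mart}(2), we have $\|z_n(t)-\ts\|=O(\sqrt{\log\log t/t})=o(\lambda_t)$. Lemma~\ref{lm:loc} then shows that $x_n(t)=z_n(t)$ for large $t$. Therefore the remainder in~\eqref{exp} satisfies, for every $\eps$,
\[
\|\rho_n(t)\|\le C_1\osc_\eps(S;t)+C\max_l\max_{s\le t}\|Y_l(s)-S_l(s)\|+o\big(|Y|_t+\sqrt t\big).
\]
Apply Lemma~\ref{lm:mart}, letting first $t\to\infty$ and then $\eps\to0$. This gives both bounds on $\rho_n$. Finally, $I^{-1}\sum_lS_l(t)$ is a centered random walk with step covariance $I^{-1}$, so the central limit theorem and the LIL give the remaining assertions.
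\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}
In both versions of the estimator $x_n(t)\in B_n(t)$, so strong consistency follows from Lemma~\ref{lm:loc}. If $\ts$ is isolated, the agents are eventually inactive and output $c_n(t)=\ts$. It remains to treat regular $\ts$. In that case $\Gamma_l(t)/t\to I_l$ by Lemma~\ref{lm:score}.

\subsection{Proof of Theorem~\ref{th:main}}
The following deterministic lemma is proved in Appendix~\ref{app:B}. Its first constant does not depend on the number of slots in a window, which is what permits long gaps in communication.

\begin{lemma}\label{lm:cons}
Let $W_t=(w_{ab}(t))$ be symmetric stochastic $N\times N$ matrices with diagonal entries at least $1/N$. Suppose that, for every $\eps$ and all large $t$, the pairs $\{a,b\}$ with $\sum_{s\in\W_t(\eps)}w_{ab}(s)\ge1/N$ form a connected graph. Let $Z_n(0)=f_n(0)=0$ and
\[
Z_n(t+1)=\sum_lw_{nl}(t)Z_l(t)+f_n(t+1)-f_n(t).
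\]
Then, for every $\eps$,
\[
\Big\|Z_n(t)-\frac1N\sum_lf_l(t)\Big\|\le N^2\osc_\eps(f;t)+o(1)\,|f|_t,
\]
where the factor $o(1)$ depends only on $\eps$ and $\{W_t\}$.
\end{lemma}

The Metropolis weights are at least $1/N$ on every link that is up, and the diagonal weights are at least $1/(1+d_n(t))\ge1/N$. So the lemma applies on almost every sample path.

Take first $f=\Gamma$ and $Z_n=G_n$. We have $|\Gamma|_t=O(t)$ and $\limsup_t\osc_\eps(\Gamma;t)/t\le C\eps$. Letting $\eps\to0$ gives $NG_n(t)/t\to I$.

Take next $f=R$ and $Z_n=u_n-G_n\ts$. This gives~\eqref{track} for the pair $(NG_n,Nu_n)$, with $C_0=N^3$. That pair yields the same estimate~\eqref{out}, so Theorem~\ref{th:gen} completes the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:bits}}
Let $\tau=\tau_{nl}(t)\in[2^k,2^{k+1})$ be the time of the record of agent $l$ used in~\eqref{fb}. The ratio of consecutive report times tends to one, and records are relayed over every link. So~\eqref{split} and Assumption~\ref{as:net} give $\tau/t\to1$. Since $\hat\Gamma_l=\Gamma_l(\tau)+O(\tau/\kappa_k)$, it follows that $G_n(t)/t\to I$.

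By~\eqref{rec},
\begin{equation}\label{xhat}
\|\hat x_l-\ts\|\le|\eta|_\tau/\tau+\sqrt{M/\tau},\qquad
\Upsilon_l(\tau)-\Gamma_l(\tau)\hat x_l=R_l(\tau)-\Gamma_l(\tau)(\hat x_l-\ts).
\end{equation}
Therefore
\begin{align*}
\hat b_l+\hat\Gamma_l(\hat x_l-\ts)
&=R_l(\tau)+(\hat\Gamma_l-\Gamma_l(\tau))(\hat x_l-\ts)+O(\sqrt\tau/\kappa_k)\\
&=R_l(\tau)+O\big((|\eta|_t+\sqrt t)/\kappa_k\big).
\end{align*}
Summing over $l$ proves~\eqref{track} with $C_0=N$. Hence Theorem~\ref{th:gen} applies.

We now count bits. Put $\chi_k=1+2^{-k/2}|Y|_{2^{k+1}}$, and consider a record made in $[2^k,2^{k+1})$. Its integers for $\hat\Gamma_l$ are $O(\kappa_k)$. By~\eqref{xhat} and~\eqref{apriori}, those for $\hat b_l$ are $O(\kappa_k\chi_k)$. The same two bounds, used at $\tau$ and at the previous report time, show that those for $\hat x_l$ are $O(\chi_k)$. So the record has $O(\kappa_k\chi_k)$ bits.

There are $N\kappa_k$ such records, and each crosses each of fewer than $N^2$ directed links at most once. The flags of test $k$ cost $O(1)$ bits. By Lemma~\ref{lm:mart}(2), the total before a time $t\in[2^K,2^{K+1})$ is
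\[
O\Big(\kappa_K^2\sum_{k\le K}\chi_k\Big)=O(\kappa_K^2K)=o(\omega(t)\log t).\tag*{$\square$}
\]

\subsection{Proofs of Theorem~\ref{th:conv} and Corollary~\ref{cor:iff}}
An efficient estimate must follow the total score, including the part observed recently by other agents. The next lemma makes this precise. It is a form of Lemmas 8.10 and 8.14 of~\cite{vdV}, and is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lm:lin}
Under the hypotheses of Theorem~\ref{th:conv}, fix an agent $n$. Every sequence of times tending to infinity has a subsequence along which, for almost every $\theta\in U$,
\[
\Xi_t:=I(\theta)\sqrt t\,(x_n(t)-\theta)-\Delta_t\to0\quad\text{in $\PP_\theta$-probability}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Fix $\eps$ and a nonempty proper subset $A$ of the agents. Let $\mathcal S_t(A)$ be the event that no message enters $A$ from outside during $\W_t(\eps)$. Put
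\[
U_A=\Big\{\theta\in U:\sum_{l\notin A}I_l(\theta)\ne0\Big\}.
\]
This set is Borel, since~\eqref{dqm} expresses $v^\top I_l(\theta)v$ as a limit of continuous functions of $\theta$. We claim that
\begin{equation}\label{silent}
\int_{U_A}\PP_\theta(\mathcal S_t(A))\,\pi(\theta)\,d\theta\to0.
\end{equation}

Pick $n\in A$. By bounded convergence and the subsequence criterion, it suffices to show that $\PP_\theta(\mathcal S_t(A))\to0$ along any sequence of times, and at any $\theta\in U_A$, for which $\Xi_t\to0$ in probability. Choose a unit vector $v$ with $\sigma^2=\sum_{l\notin A}v^\top I_l(\theta)v>0$. Then
\[
D_t:=t^{-1/2}\sum_{l\notin A}\ \sum_{s\in\W_t(\eps)}v^\top\dot\ell_l(y_l(s))\ \Rightarrow\ \mathcal N(0,\eps\sigma^2).
\]

Let $\tilde x_t$ be the estimate that agent $n$ would produce if every message entering $A$ during the window were replaced by silence. It is a function of $\xi$, of the observations before the window, and of the observations of $A$. Consequently
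\[
H_t:=v^\top I(\theta)\sqrt t\,(\tilde x_t-\theta)-(v^\top\Delta_t-D_t)
\]
is independent of $D_t$. On $\mathcal S_t(A)$ we have $\tilde x_t=x_n(t)$, and so $v^\top\Xi_t=H_t-D_t$. For every $\delta>0$,
\[
\PP_\theta(\mathcal S_t(A))\le\PP_\theta(\|\Xi_t\|>\delta)+\sup_{b\in\R}\PP_\theta(|D_t-b|\le\delta).
\]
The first term tends to zero. The distribution functions of $D_t$ converge uniformly, so the second term has upper limit at most $2\delta/\sqrt{2\pi\eps\sigma^2}$. Letting $\delta\to0$ proves~\eqref{silent}.

Since $I(\theta)\ne0$, we have $U_A\cup U_{A^c}=U$. Hence
\begin{equation}\label{cut}
\int_U\PP_\theta\big(\mathcal S_t(A)\cap\mathcal S_t(A^c)\big)\,\pi(\theta)\,d\theta\to0.
\end{equation}

For assertion 1, let $t_1=1$ and $t_{i+1}=\lceil t_i/(1-\eps)\rceil$. The windows $\W_{t_i}(\eps)$ are disjoint, and $(1+o(1))\log t/\log\frac1{1-\eps}$ of them end before $t$. Draw $\theta$ from $\pi$. By~\eqref{cut}, the expected fraction of these windows that contain no message tends to zero. So, with probability tending to one, at least half of them contain a message. Taking $\eps$ small gives the stated limit. By Fatou's lemma, for almost every $\theta$ we then have $\liminf_t\PP_\theta(T(t)\le K\log t)=0$ for all integers $K$. This excludes $T(t)=O_P(\log t)$.

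For assertion 2, recall that the law of the graphs does not depend on $\theta$. If an undirected union graph is disconnected, some cut $(A,A^c)$ has no link, and the event in~\eqref{cut} occurs. If a directed union graph is disconnected, no link enters some set $A$, and $\mathcal S_t(A)$ occurs. In that case $U_A$ has positive measure, and we use~\eqref{silent} with $\pi$ supported on $U_A$. A union bound over $A$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{th:main} gives $2\Rightarrow3$, and $3\Rightarrow1$ is trivial. Statement 1 gives $\PP(\mathcal C_t(\eps))\to1$ by Theorem~\ref{th:conv}. For a deterministic sequence this is Assumption~\ref{as:net}. For a stationary ergodic sequence it forces the mean graph to be connected, which implies Assumption~\ref{as:net}.
\end{proof}

\section{Comparisons, Complexity and Trade-Offs}\label{sec:disc}
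Under the hypotheses of~\cite{KM}, Theorem~\ref{th:main} yields the conclusions of both main theorems there, and sharpens the pathwise rate to the exact LIL. A message in~\eqref{ci} consists of one symmetric matrix, one vector, a degree and a flag. Three variants follow from the same proofs.

First, degrees are not needed on a stationary ergodic network with connected mean graph. One may use $w_{nl}(t)=b(t+1)^{-\tau_2}$ for any $b>0$ and $0<\tau_2<1$; the range in~\cite{KM} is $\tau_2<1/2$. Indeed, the weight accumulated over a window by each link of the mean graph tends to infinity, and $W_t$ is eventually stochastic with diagonal entries at least $1/2$. The finitely many earlier matrices can be replaced by the identity in Lemma~\ref{lm:cons}, at the cost of adding to $f$ an eventually constant family with zero sum.

Second, on such networks Theorem~\ref{th:bits} remains true at regular points when a link carries at most one bit per slot. Reserve the odd-numbered activations of each link for flags, and serve a first-in, first-out queue of records on the others. Each link of the mean graph is up in order $t$ slots of every window, so Lemmas~\ref{lm:loc}--\ref{lm:mart} still hold. Then $x_l(t)=O(1)$ and $\Upsilon_l(t)=O(t\sqrt{\log t})$, whatever has been delivered. So all records made by time $t$ together have $O(\log^3t)$ bits. For large $t$, the contents of such a link's queue at the start of a window are therefore delivered within that window. Thus $\tau_{nl}(t)/t\to1$, which is all the proof uses.

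Third, the auxiliary search can be replaced. It is exhaustive and extremely slow, since it is designed to need nothing beyond Assumption~\ref{as:obs}. The efficiency proof uses it only through Lemma~\ref{lm:loc} and the bound $r_n(t)\ge\lambda_t$. Suppose an adapted auxiliary estimate with a.s.\ error $o(\lambda_t)$ is available, such as that of~\cite{KM} under their hypotheses. Then one may take $c_n(t)$ to be this estimate rounded to multiples of $1/(t+1)$, and $r_n(t)=2\lambda_t$.

The finite-bit version pays for its economy with labels and with buffers for undelivered records. The logarithmic threshold concerns a single scheme that is efficient as $t\to\infty$ through all times. It does not apply to schemes tuned to a known horizon.

\section{Conclusions}\label{sec:concl}
For regular, globally observable models, decentralization costs nothing to first order, provided the network connects the agents on time scales $o(t)$ and carries slightly more than order $\log t$ bits. Neither requirement can be relaxed, in the sense of Theorem~\ref{th:conv}. This also settles the constrained problem raised in~\cite{KM}, for consistency at all points and for efficiency at regular interior points.

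The results are asymptotic and give no finite-time guarantee. The limit law at boundary points of $\Theta$ is not treated. For random graph sequences that are not stationary ergodic, our characterization is exact conditionally on the sequence. Unconditionally, a gap remains between the a.s.\ condition of Assumption~\ref{as:net} and the in-probability condition of Theorem~\ref{th:conv}.

\appendices

\section{Proofs of Results in Section~\ref{sec:gen}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lm:loc}]
By Hoeffding's inequality, an agent's frequency in test $k$ differs from its mean by more than $1/k$ with probability at most $2\exp(-2^k/k^2)$. This is summable. The second half of test $k$ is the window $\W_{2^{k+1}}(1/4)$. So a.s., for all large $k$, all frequencies are within $1/k$ of their means and every raised flag reaches every agent. In particular, no cell containing $\ts$ is rejected in a late sweep.

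Let $K\subset\Theta\setminus\{\ts\}$ be compact. We claim that, in all late sweeps, every cell meeting $K$ is rejected. Rational orthants determine a probability measure. So, by Assumption~\ref{as:obs}, each $\theta\in K$ has indices $n,m$ and a number $\delta>0$ such that
\[
|\mu_n^{\theta'}(A_{n,m})-\mu_n^{\ts}(A_{n,m})|\ge\delta\qquad\text{for all }\theta'\in\Theta\cap\BB_{2\delta}(\theta).
\]
Cover $K$ by finitely many of the balls $\BB_\delta(\theta)$. In sweep $j$, cells have diameter at most $\sqrt M2^{-j}$ and tests have index $k\ge j$. For large $j$, a cell meeting $K$ therefore lies in one of the doubled balls, with $m\le j$ and $2/k<\delta$. The corresponding agent $n$ raises its flag in the $m$-th test of that cell. This proves the claim.

Let $i^\ast$ be the least index with $\ts\in\Theta_{i^\ast}$. If $i^\ast>1$, apply the claim to $K=\Theta_{i^\ast-1}$. It follows that all late sweeps select $i=i^\ast$, and that their boxes contain $\ts$. Now apply the claim to $K=\{\theta\in\Theta_{i^\ast}:\|\theta-\ts\|\ge\delta\}$. For every $\delta>0$, the unrejected $(i^\ast,j)$-cells eventually lie within $\delta$ of $\ts$. All assertions follow.
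\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:score}]
Fix a sample path as in Lemma~\ref{lm:loc}, and drop the indices $n$ and $t$. Write $q_\theta=\sqrt{p^\theta}$ and $q=q_{\ts}$, and let $\|\cdot\|_2$ be the norm of $L^2(\nu)$. We have $r\to0$ and $\|c-\ts\|\le r$. Using~\eqref{dqm} at $\ts$ with the displacements $c-\ts$ and $c+r\mathbf e_a-\ts$, we get
\[
\|q_c-q\|_2=O(r),\qquad d^a:=\frac2r\,(q_{c+r\mathbf e_a}-q_c)\to\dot\ell^aq\quad\text{in }L^2(\nu).
\]

By~\eqref{gdef}, $g^aq_c=[d^a]_{r^{-1/2}q_c}$ pointwise, including where $q_c=0$. The map $(z,K)\mapsto[z]_K$ is $1$-Lipschitz in each argument. Hence
\[
\big\|g^aq_c-[\dot\ell^a]_{r^{-1/2}}\,q\big\|_2\le\|d^a-\dot\ell^aq\|_2+r^{-1/2}\|q_c-q\|_2\to0.
\]
Dominated convergence now gives $gq_c\to\dot\ell q$ in $L^2(\nu)$, and so $J\to I_n$. Since $\|g^a(q_c-q)\|_2=O(r^{1/2})$, we also have $gq\to\dot\ell q$ in $L^2(\nu)$. This is the first assertion.

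Let $\theta=\ts+v\in B_n(t)$, so that $\|v\|\le2r$. Then
\[
h(\theta)-h(\ts)=2\int gq\,(q_\theta-q)\,d\nu+\int g\,(q_\theta-q)^2d\nu.
\]
By~\eqref{dqm} and the convergence of $gq$, the first term is $I_nv+o(\|v\|)$, uniformly over $\|v\|\le2r$. The second term is $O(r^{-1/2}\|v\|^2)=O(r^{1/2}\|v\|)$. As $J\to I_n$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:mart}]
\emph{Part 1.} The increment of the martingale $D_l=Y_l-S_l$ in slot $s$ has conditional second moment at most
\[
\sigma_s^2=\int\|g_{l,s}-\dot\ell_l\|^2d\mu_l^{\ts}.
\]
This quantity is $\F_s$-measurable and tends to zero a.s. Let $\tilde D_l$ be obtained from $D_l$ by deleting the increments with $\sigma_s>1$. Then $D_l-\tilde D_l$ is eventually constant a.s. By Doob's inequality and bounded convergence,
\[
\EE\max_{s\le t}\|\tilde D_l(s)\|^2\le4\sum_{s<t}\EE\min(\sigma_s^2,1)=o(t).
\]
This proves the bound in probability.

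For the a.s.\ bound, work with one coordinate and fix $\delta>0$. Choose a bounded centered function $\phi$ within $\delta/2$ of $\dot\ell_l$ in $L^2(\mu_l^{\ts})$. Consider the martingale $Z(t)=Y_l(t)-\sum_{s<t}\phi(y_l(s))$. Since $|g_{l,s}^a|\le\lambda_s^{-1/2}$, its increments up to time $T$ are bounded by a deterministic $b=O(\sqrt{\log T})$. Also, $\langle Z\rangle_T\le\delta^2T$ for all large $T$, a.s.

Apply~\eqref{freed} with $T=2^k$, $v=\delta^2T$ and $a=2\delta\sqrt{T\log\log T}$. The bound is $2\exp(-(2-o(1))\log\log T)$, which is summable in $k$. Hence
\[
\limsup_t|Z(t)|/\sqrt{t\log\log t}\le3\delta\quad\text{a.s.}
\]
By the LIL, the corresponding upper limit for $\sum_{s<t}(\phi-\dot\ell_l)(y_l(s))$ is at most $\delta$. Letting $\delta\to0$ proves part 1.

\emph{Part 2.} The a.s.\ bound on $|Y|_t$ follows from part 1 and the LIL for $S_l$, because $(t/s)^{1/4}\sqrt s\le\sqrt t$. For the other two bounds, let $\tilde Y_l=S_l+\tilde D_l$ and
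\[
\zeta_i=2^{-i/2}\max_l\max_{2^{i-1}\le s\le2^i}\|\tilde Y_l(s)-\tilde Y_l(2^{i-1})\|,\qquad i\ge1.
\]
Doob's inequality gives $\EE[\zeta_i^2\mid\F_{2^{i-1}}]\le C$. For $2^{m-1}\le s\le2^m$ we have $\|Y_l(s)\|\le O(1)+\sum_{i\le m}2^{i/2}\zeta_i$. Therefore
\[
2^{-k/2}|Y|_{2^k}\le O(2^{-k/4})+2\sum_{i\le k}2^{-(k-i)/4}\zeta_i.
\]
The last sum has bounded expectation, and $|Y|_t$ is nondecreasing in $t$. So $|Y|_t=O_P(\sqrt t)$. Summing over $k\le K$ gives the bound $O(1+\sum_{i\le K}\zeta_i)$. This is $O(K)$ a.s., by the strong law for the $L^2$-bounded martingale differences $\zeta_i-\EE[\zeta_i\mid\F_{2^{i-1}}]$.

\emph{Part 3.} The first bound is Doob's inequality, applied to the at most $\eps t$ summands of the window in reverse order. The second follows from Strassen's theorem, coordinate by coordinate, since each limit function satisfies $|f(1)-f(u)|\le\sigma\sqrt{1-u}$.
\end{proof}

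\section{Proofs of Results in Section~\ref{sec:proofs}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lm:cons}]
For $v\in\R^N$ put $V(v)=\frac12\sum_{a,b}|v^a-v^b|$. Let $W=(w_{ab})$ be one of the matrices $W_t$. Since $W$ is doubly stochastic,
\[
2V(Wv)\le\sum_{i\ne j}\sum_{a,b}w_{ia}w_{jb}|v^a-v^b|=2V(v)-\sum_i\sum_{a,b}w_{ia}w_{ib}|v^a-v^b|.
\]
In the last sum, keep only the terms with $a=i$ or $b=i$, and use $w_{ii}\ge1/N$. This gives
\begin{equation}\label{drop}
N\big(V(v)-V(Wv)\big)\ge\sum_{i,b}w_{ib}|v^i-v^b|\ge\|Wv-v\|_1.
\end{equation}

Fix $n$ and $t$. Define probability vectors backwards in time by $v_t=\mathbf e_n$ and $v_s=W_sv_{s+1}$. Then $V(v_t)=N-1$, and~\eqref{drop} gives
\begin{equation}\label{tv}
\sum_{s<m}\|v_{s+1}-v_s\|_1\le NV(v_m)\le N^2\qquad(m\le t).
\end{equation}

Let $[s_1,s_2)$, with $s_2\le t$, be an interval on which the pairs of accumulated weight at least $1/N$ form a connected graph. Put $\delta=V(v_{s_2})-V(v_{s_1})$. By~\eqref{drop}, $\|v_s-v_{s_2}\|_1\le N\delta$ for $s_1\le s\le s_2$. Also, each such pair $\{a,b\}$ satisfies
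\[
\sum_{s_1\le s<s_2}w_{ab}(s)\,|v_{s+1}^a-v_{s+1}^b|\le N\delta.
\]
Hence $|v_{s+1}^a-v_{s+1}^b|\le N^2\delta$ for some $s$ in the interval, and so $|v_{s_2}^a-v_{s_2}^b|\le2N^2\delta$. By connectivity, any two coordinates of $v_{s_2}$ differ by at most $2N^3\delta$. Thus $V(v_{s_2})\le N^5\delta$, that is,
\[
V(v_{s_1})\le(1-N^{-5})V(v_{s_2}).
\]
Let $m=\lceil(1-\eps)t\rceil$. By~\eqref{split}, the number of disjoint such intervals in $[m,t)$ tends to infinity. Therefore $V(v_m)\to0$ as $t\to\infty$.

The recursion gives $Z_n(t)=\sum_{s<t}\sum_lv_{s+1}^l(f_l(s+1)-f_l(s))$. Summation by parts turns this into
\[
Z_n(t)-\frac1N\sum_lf_l(t)=\sum_l\Big(v_0^l-\frac1N\Big)f_l(t)+\sum_{s<t}\sum_l(v_{s+1}^l-v_s^l)\big(f_l(t)-f_l(s)\big).
\]
The first sum has norm at most $V(v_m)|f|_t$, because $\sum_l|v_0^l-1/N|\le V(v_0)\le V(v_m)$. By~\eqref{tv}, the terms with $s<m$ contribute at most $2NV(v_m)|f|_t$, and those with $s\ge m$ at most $N^2\osc_\eps(f;t)$.
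\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lin}]
Let $X_t=\sqrt t\,(x_n(t)-\theta)$. For $\theta\in U$ and $a\in\R^M$ put
\[
\phi_t(\theta,a)=\EE_\theta e^{ia^\top X_t},\qquad\phi(\theta,a)=e^{-a^\top I^{-1}(\theta)a/2},
\]
and set both functions to zero for $\theta\notin U$. By Assumption~\ref{as:obs}, $\phi_t(\cdot,a)$ is continuous on $U$. By efficiency, $\phi_t\to\phi$ pointwise.

Bounded convergence and the continuity of translations in $L^1_{\rm loc}$ give $\phi_t(\cdot+v/\sqrt t,a)\to\phi(\cdot,a)$ in $L^1_{\rm loc}$, for all $a$ and $v$. A diagonal argument yields a subsequence along which this convergence holds at almost every $\theta\in U$, simultaneously for all rational $a$ and $v$.

Fix such a $\theta$, and write $I=I(\theta)$. Under $\PP_\theta$ the pairs $(X_t,\Delta_t)$ are tight. Let $(X,\Delta)$ be any weak limit point along the subsequence. Its marginals are $\mathcal N(0,I^{-1})$ and $\mathcal N(0,I)$. By~\eqref{lan}, the laws under $\theta+v/\sqrt t$ are contiguous to those under $\theta$. Le Cam's third lemma~\cite[Theorem 6.6]{vdV} says that the limit law of $X_t$ under these alternatives is obtained by weighting with the limiting likelihood ratio. Hence
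\[
\EE\Big[e^{ia^\top(X-v)}\,e^{v^\top\Delta-v^\top Iv/2}\Big]=e^{-a^\top I^{-1}a/2}.
\]
This holds for rational $a$ and $v$, and so by continuity for all $a$ and $v$.

The Gaussian marginals justify differentiating under the expectation. Differentiating in $a$ at $0$ gives $\EE[Xe^{v^\top\Delta-v^\top Iv/2}]=v$. Differentiating this in $v$ at $0$ shows that $\EE[X\Delta^\top]$ is the identity matrix. The centered vector $IX-\Delta$ therefore has covariance $I-2I+I=0$. So every weak limit point of $\Xi_t$ along the subsequence is zero, which proves the lemma.
\end{proof}

\end{document}
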